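\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qend}{\hfill$\square$\medskip}

\begin{document}

\title{Effect of Strong Disorder and Notches on Crack Roughness: Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the final crack of the two-dimensional random fuse
model with disorder strength $D$. Let $\xi_D$ be the percolation correlation
length at distance $1/D$ from criticality. We prove that for system sizes
$L\ll\xi_D$ the crack profile itself, and not only its exponents, is independent
of disorder: up to $o(L)$, it is the watershed of the ranked thresholds. A notch
of size $o(L)$ does not change it. For $L\le\xi_D$ the roughness is anomalous,
with exponents exactly $\zeta_{loc}=1/2$ and $\zeta=1$, and the height
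differences are multiscaling and non-Gaussian. The corresponding lower bounds
hold at fixed large $D$ in arbitrarily large samples.
\end{abstract}
\maketitle

\section{Introduction}

Fracture surfaces are rough over many length scales \cite{man}, and different
materials often give similar roughness exponents. The random fuse model (RFM)
\cite{rfm} is the standard setting in which to ask why \cite{review}. In
two-dimensional simulations with thresholds $X^D$ and $0.3\le D\le1$, Nukala
\emph{et al.} \cite{source} measured a local exponent $\zeta_{loc}=0.71$ and a
global exponent $\zeta=0.87$, both insensitive to disorder and notch size. The
height differences were nearly Gaussian. A sequel traced the deviations from
Gaussian statistics to overhangs, and asked whether the exponents remain
universal for disorders that produce percolative damage \cite{sequel}.

At infinite disorder the RFM reduces to a percolation process \cite{roux}.
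Moreira \emph{et al.} \cite{moreira} identified its crack with the backbone of
loopless percolation, which belongs to the watershed class, and found numerically
that this regime sets in at $D\sim L^{0.9\pm0.1}$. Shekhawat \emph{et al.}
\cite{szs} fitted a crossover length $D^{\nu_f}$ with $\nu_f=1.56\pm0.30$. For
optimal paths, the analogous length has been related to the percolation
correlation length \cite{bhs}. Multiscaling caused by jumps is known from
simulations and scaling arguments for projected percolation fronts and other
discontinuous profiles \cite{asikainen,mitchell,hansen}. To our knowledge,
however, no roughness exponent and no form of disorder independence has been
proved for the RFM at finite $D$. The obstacle is that each failure changes all
the currents.

Here we avoid computing the currents. Current conservation bounds the threshold
of a burning fuse by the sum of the thresholds on a cut, and near-critical
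percolation supplies cuts on which only a few terms matter. This determines the
crack path and its exponents up to the percolation correlation length. The
results concern large $D$. They do not give the exponents in the range simulated
in Ref.~\cite{source}.

\section{Model}

We take a triangular lattice with $L+1$ rows of $L$ nodes, periodic in the $x$
direction. The top and bottom rows are bus bars, each acting as one node. A
central notch is made by removing the bonds that cross a horizontal segment of
length $a_0\le L/2$ between two rows. Each bond $e$ has an independent uniform
\emph{label} $X_e\in(0,1)$ and a threshold $t_e=\phi(X_e)>0$, where $D\ge1$ and
\begin{equation}
\phi(p)\ge e^{D(p-p')}\phi(p')\qquad(p>p'). \label{phi}
\end{equation}
This covers the power law $X^D$, the hyperbolic law $e^{DX}$, and the Weibull
law of modulus $1/D$.

At each step the fuse with the largest ratio $|i_e|/t_e$ burns, until the buses
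are disconnected. We assume only that the currents $i_e$ form a nonzero flow
between the buses, conserved at all other nodes, with no directed cycle. This
holds whenever current runs from higher to lower potential, so the conductances
may be unequal or nonlinear.

A bond that is the only link to a region containing no bus carries no current
and cannot burn. Hence the notch and the burnt bonds form a forest on the dual
lattice until the last step, which closes a unique loop around the cylinder.
This loop is the crack $\Gamma$.

Let $T$ be the spanning tree of maximal total label on the notched lattice, with
the two buses merged into a root. It attaches each node to one of the buses. The
dual loop separating the two classes of nodes is the \emph{watershed}
$\Gamma^*$. For a given notch, it depends only on the ranks of the thresholds.

We write $B_z(r)$ for the square of half-side $r$ centered at $z$, and use the
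maximum norm for distances. The positive constants $c,C$ may change from line to
line but never depend on $L$, $D$, $a_0$, $\phi$ or the currents. The symbol
$\asymp$ means equality up to such constants, and $n_0$ is a fixed microscopic
length. When a percolation event extends past a bus, we continue the lattice
with independent labels.

The bonds with $X_e>p_c=1-2\sin(\pi/18)$, declared open, form the critical
percolation configuration. Given $\eps>0$, a bond is \emph{high} if
$X_e>p_c+\eps$, \emph{low} if $X_e\le p_c-\eps$, and \emph{marginal} otherwise.
Let $\pi(m,n)$ be the critical probability of four alternating open and closed
dual arms between radii $m$ and $n$. Define
\begin{equation}
u(n)=n^2\pi(n_0,n),\qquad
\xi(\eps)=\min\{n\ge n_0:\eps\,u(n)\ge1\},\qquad \xi_D=\xi(1/D).
\end{equation}
By Kesten's relation, $\xi(\eps)$ is the correlation length up to constants. We
use the following standard facts \cite{kesten,nolin}, together with the Harris
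and BK inequalities \cite{grimmett}.
\begin{itemize}
\item[(P1)] For some $\eta>0$ and all $n\ge m\ge n_0$,
$(n/m)^2\pi(m,n)\asymp u(n)/u(m)\ge c(n/m)^\eta$.
\item[(P2)] For $\eps\le1/10$ and $n_0\le r\le\xi(\eps)$, a high circuit
surrounds $B(r)$ inside $B(2r)$ with probability at least $c$.
\item[(P3)] The probability that $B(r)$ meets a high path, or a low dual path,
of diameter at least $r$ is at most $Ce^{-cr/\xi(\eps)}$.
\item[(P4)] At criticality, the probability of an open arm and a closed dual arm
between radii $m$ and $n$ in a half-plane is at most $Cm/n$.
\end{itemize}
For $K\ge1$ and $K\eps\le2$, (P1) gives
\begin{equation}
\eps\,u(\xi(\eps))\asymp1,\qquad
cK^{1/2}\le\xi(\eps)/\xi(K\eps)\le CK^{1/\eta}. \label{xi}
\end{equation}
In the usual notation $\xi_D\sim D^\nu$. The accepted value $\nu=4/3$ is proved
for site percolation on this lattice \cite{sw}. Our proofs do not use it.

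\section{Crack Roughness}

Number the $L_c=L-a_0$ columns outside the notch consecutively. Let $h_x$ and
$h_x^*$ be the heights of the highest points of $\Gamma$ and $\Gamma^*$ in column
$x$. The squared local width $w(\ell)^2$ is the variance of $h_x$ in a window of
$\ell$ columns, averaged over windows and realizations. The global width is
$W=w(L_c)$. Anomalous scaling means
$w(\ell)\sim\ell^{\zeta_{loc}}L^{\zeta-\zeta_{loc}}$ with $\zeta>\zeta_{loc}$.
Moments of $\Delta h(\ell)=h_{x+\ell}-h_x$ are averaged over $x$ and
realizations.

We first state the results. The influence of disorder is bounded, for some
$\kappa>0$, by
\begin{equation}
\frac1{L_c}\sum_x\big\langle(h_x-h_x^*)^2\big\rangle
\le CL^2\,(L/\xi_D)^\kappa\qquad(L\le\xi_D). \label{main}
\end{equation}
Thus, for $L\ll\xi_D$, samples with the same labels have the same macroscopic
profile, whatever their disorder strengths, threshold laws and conductances. If
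$\Gamma_0^*$ is the watershed of the same labels without a notch, then
\begin{equation}
P(\Gamma^*\ne\Gamma_0^*)\le C(a_0/L)^\kappa. \label{notch}
\end{equation}
For every notch and $C\le L\le\xi_D$, the widths satisfy
\begin{equation}
w(\ell)\asymp\ell^{1/2}L^{1/2}\quad(2\le\ell\le L_c),
\qquad\mbox{so that}\quad\zeta_{loc}=\tfrac12,\quad\zeta=1. \label{width}
\end{equation}
In the same range there is $q_0\in(1,2)$ such that, with constants depending on
$q$,
\begin{equation}
\langle|\Delta h(\ell)|^q\rangle\asymp\ell L^{q-1}
\qquad(q\ge q_0,\ 1\le\ell\le cL). \label{moments}
\end{equation}
Finally, put $\Lambda=\min(L,\xi_D)$. For \emph{all} $L$ and $D$ with
$\Lambda\ge C$,
\begin{equation}
\langle|\Delta h(\ell)|^q\rangle\ge c^q\ell\Lambda^{q-1}
\quad(q\ge1,\ 1\le\ell\le c\Lambda),\qquad
w(\ell)^2\ge c\,\ell\Lambda\quad(2\le\ell\le\min(\Lambda,L_c)). \label{lower}
\end{equation}
We begin the proofs by finding bonds that cannot burn. We then bound the
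roughness from below and above, and finally locate the crack.

\subsection{Bonds that cannot burn}

\begin{lemma}\label{cut}
If $e$ burns and a set of bonds $F$ meets every self-avoiding bus-to-bus path
through $e$, then $t_e\le\sum_{f\in F}t_f$.
\end{lemma}
\pf When $e$ burns, the current is a positive superposition of directed
bus-to-bus paths, since it has no directed cycle. Hence
$0<|i_e|\le\sum_F|i_f|\le(|i_e|/t_e)\sum_Ft_f$. \qend

To construct good sets $F$, fix $\eps$ with $\xi(\eps)\le L$. A
\emph{completion} is a configuration in which high bonds are open, low and notch
bonds are closed, and marginal bonds are arbitrary. The bonds along the bus rows
are either all open or all closed. A bond $e$ is \emph{$n$-pivotal} if, once $e$
is deleted, its ends lie in distinct open clusters of $B_e(n)$ that both reach
the boundary of that box. Otherwise its state does not affect connections
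between nodes outside the box.

Let $n(\eps)$ be the largest power of two below $c_0\xi(\eps)$, with $c_0$ a
small constant. Let $\Pi(\eps)$ be the set of marginal bonds that are
$n(\eps)$-pivotal in some completion. If $n(\eps)<n_0$, we instead set
$n(\eps)=0$ and put all marginal bonds in $\Pi(\eps)$. The next lemma adapts the
near-critical stability estimates of Refs.~\cite{gps,dmt} to buses and notches.

\begin{lemma}\label{stab}
A box of side $R\ge\xi(\eps)$ contains on average at most $C(R/\xi(\eps))^2$
bonds of $\Pi(\eps)$.
\end{lemma}
\pf The case $n(\eps)=0$ is trivial. Otherwise fix the state of the bus rows, and
let $m\le n\le n(\eps)$ be powers of two. Let $a_e(m,n)$ be the probability that
$e$ can be made $(n/2)$-pivotal by changing the critical configuration only on
the fuses of $B_e(4m)$. If a box of side $n$ is divided into tiles $S$ of side
$m$, then
\begin{equation}
\sum_S\max_{e\in S}a_e(m,n)\le Cu(n)/u(m). \label{tiles}
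\end{equation}
To see this, let $d$ be the distance from $S$ to the buses or notch, and $d'\ge d$
its distance to the notch tips, both truncated to $[m,n]$. The event requires
four arms from $Cm$ to $d/C$. It also requires an open and a dual arm in a
half-plane from $Cd$ to $d'/C$. Indeed, at a closed boundary a dual arm runs
between the two clusters, and at an open bus one of the clusters is separated
from the bus. There are at most $Cdd'/m^2$ tiles with given dyadic $d,d'$. By
(P1) and (P4) they contribute at most $Cu(d)/u(m)$, and the sums over $d\le d'\le
n$ are geometric. This proves Eq.~(\ref{tiles}).

Let $b_e(n)$ be the probability that $e$ is $n$-pivotal in some completion, an
event independent of $X_e$. Let $N(n)$ be the maximum of $2\eps\sum_eb_e(n)$ over
boxes of side $n$. Fix a power of two $m_0\ge4n_0$. Given such a completion,
reset the marginal bonds of $B_e(n/2)\setminus B_e(m_0)$ to their critical
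states, one at a time, from the outside inward.

If $e$ stays $n$-pivotal, the event defining $a_e(m_0,n)$ occurs. Otherwise some
first bond $f$, at a distance in $(m,2m]$, destroys pivotality. Then $f$ is
marginal, both $e$ and $f$ are $(m/4)$-pivotal in a completion, and the event
defining $a_e(m,n)$ occurs. These events involve disjoint sets of labels.
Summing over $e$ and $f$ with Eq.~(\ref{tiles}) gives
\[
N(n)\le C_1\eps u(n)+C\sum_{m_0\le m\le n/2}N(m/4)^2\,\frac{u(n)}{u(m)}.
\]
If $N\le2C_1\eps u$ at all smaller scales, the last term is at most
$C(\eps u(n))^2$ by (P1). For small $c_0$ this is below $C_1\eps u(n)$. The bound
holds at microscopic scales for large $C_1$, so induction gives
$N(n(\eps))\le C$. \qend

Now assume $\eps\ge1/D$ and put $\eps_k=2^k\eps$. The \emph{order} $k(f)$ of a
bond that is not high is the least $k\ge0$ with $X_f>p_c-\eps_k$. Call $f$ a
\emph{key bond} if $f\in\Pi(\eps_{k(f)})$. For a region of size $R\ge\xi(\eps)$,
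let $Z=\sum_f\exp(1-2^{k(f)-1})$, summed over its key bonds. Lemma~\ref{stab} and
Eqs.~(\ref{xi}) and (\ref{phi}) give
\begin{equation}
\langle Z\rangle\le C\Big(\frac R{\xi(\eps)}\Big)^2,\qquad
\sum_{f\ {\rm key},\ X_f\le p}t_f\le Z\phi(p)\quad\mbox{for }p\ge p_c-\eps.
\label{Z}
\end{equation}

\begin{lemma}\label{ceiling}
Let $1/D\le\eps\le1/10$ and $C\xi(\eps)\le R\le L/30$. No bond of $B(R)$ with
label above $p_c+2\eps$ burns, except on an event that depends only on the labels
in $B(3R)$ and has probability at most
$Ce^{-cR/\xi(\eps)}+C(R/\xi(\eps))^2e^{-D\eps}$.
\end{lemma}
\pf Let $A_0=B(1.6R)\setminus B(1.4R)$, and let $A_{k+1}$ be $A_k$ enlarged by
$n(\eps_k)$. By Eq.~(\ref{xi}), all these sets lie well inside
$A=B(2R)\setminus B(R)$. Suppose that no high path crosses $A_0$. We claim that
every path of fuses across $A$ contains a key bond.

If not, close the key bonds and the bus rows and open all other fuses. An open
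path then crosses $A$. Close the remaining bonds of order $k$ in $A_k$ one at a
time, in decreasing order of $k$. When $f$ is closed, the configuration in
$B_f(n(\eps_k))\subset A_{k+1}$ is a completion for $\eps_k$. Since $f$ is not
key, the crossing survives. At the end a high path crosses $A_0$, a
contradiction.

A bus-to-bus path through $e\in B(R)$ must cross $A$. If $e$ burns,
Lemma~\ref{cut} therefore gives $t_e\le Z\phi(p_c+\eps)$, with $Z$ taken over
$A$. Hence $X_e\le p_c+2\eps$ unless $Z>e^{D\eps}$. The result follows from (P3)
and Markov's inequality. \qend

\subsection{Lower bounds on the roughness}

We show that high circuits force the profile to jump. An \emph{$r$-cell} is a
closed square of the grid $r\mathbb Z^2$. A cell with center $z$ is
\emph{shielded} if a high circuit surrounds $B_z(r)$ inside $B_z(2r)$. The next
lemma is analogous to the absence of directed fractal percolation \cite{cpp}.
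Its second step follows the tortuosity idea of Aizenman and Burchard \cite{ab}.

\begin{lemma}\label{graph}
Given $\theta>0$ and $K\ge1$, there is $\sigma>0$ with the following property.
If $\eps\le1/10$ and $n_0/\sigma\le R\le K\xi(\eps)$, then with probability at
least $1-\theta$ every graph of a continuous function in $B(3R)$ with diameter at
least $R$ meets a shielded $r$-cell for some $r\in[\sigma R,R/10]$.
\end{lemma}
\pf We use scales $r_j=r_0M^{-j}$, $0\le j\le k$, where $R/r_0\ge10K$ and the
integers $M,k$ are large constants. Suppose that a graph avoids all shielded
cells at these scales. We may take its endpoints to be at distance at least $R$.

\emph{Step 1: bounded length.} At scale $r=r_j$, the graph meets every cell of a
self-avoiding path of $n\ge R/r$ cells, with steps up, down and right, that
contains its endpoints and its points on the vertical grid lines. From a given
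cell there are at most $2^m\binom nm$ such paths occupying $m$ columns. Each
contains $n/25$ cells with disjoint annuli, so by (P2) it is entirely unshielded
with probability at most $e^{-cn}$. Take $C_2$ large. Outside an event of
probability $C(R/r)^2e^{-cR/r}$, all such unshielded paths have $n\le C_2m$.

The full $r_0$-columns in the domain of the graph therefore form an interval $I$
with $|I|\ge R/(2C_2)$. Let $P_j$ be the polygon interpolating the graph on
$I\cap r_j\mathbb Z$. Its Euclidean length is at most $\sqrt2\,nr_j\le C_3|I|$,
with $C_3$ independent of $j$ and $M$.

\emph{Step 2: growing length.} Put $r=r_j$, $r'=r/M$, and now $n=|I|/r$. Call an
$r$-column \emph{straight} if all vertices of $P_{j+1}$ in it are within vertical
distance $r'$ of $P_j$. Round the vertex heights of $P_j$ to multiples of $r'$.
By Step 1 there are at most $C(R/r)^2M(CM)^n$ possible rounded polygons.

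Fix one of them. At each fine grid line in a straight column, one of five
prescribed $r'$-cells must be unshielded. By (P2) and the Harris inequality this
has probability at most $1-c$, independently for lines five fine columns apart.
The probability that some graph has at least $n/2$ straight columns is thus at
most $C(R/r)^2M(2CM)^ne^{-cMn}$. For large $M$ this is below $C(R/r)^2e^{-n}$.

Outside this event, at least $n/4$ columns are not straight and have chords of
length at most $4C_3r$. In each of them $P_{j+1}$ is longer than $P_j$ by at
least $c_Mr$, where $c_M>0$ depends only on $M$ and $C_3$. So $P_k$ has length at
least $kc_M|I|/4$, which contradicts Step 1 for $k>4C_3/c_M$. The exceptional
probabilities, summed over $j$ and $n\ge cR/r_j$, are below $\theta$ when $R/r_0$
is large. \qend

To prove Eq.~(\ref{lower}), take $\eps=K'/u(\Lambda)$ and $R=K\xi(\eps)$. Call
an $R$-cell with center $z$ \emph{good} if the event of Lemma~\ref{ceiling}
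protects $B_z(4R)$ and that of Lemma~\ref{graph}, with $2\eps$ in place of $\eps$,
holds in $B_z(3R)$. Given $\theta$, choose $K$ and then $K'$ large. Since
$D\eps\ge cK'$, for large $\Lambda$ each cell is good with probability at least
$1-2\theta$, and $c\Lambda\le R\le L/400$.

Goodness depends only on the labels in $B_z(12R)$. Put
$n=\lfloor L/(10R)\rfloor$. There are at most $Cn^28^n$ self-avoiding sequences
of $n$ touching cells. Each has at least half its cells bad with probability at
most $2^n(2\theta)^{cn}$. Fix $\theta$ small. Then, with probability at least
$1/2$, every such sequence contains $n/2$ good cells.

Let $y=\sigma R/3$ and $\ell\le y$. For any offset $x_0$, join the points
$(x,h_x)$ with $x\in x_0+\ell\mathbb Z$ in the middle third of the columns. This
polygon stays away from the notch and visits at least $n/2$ good cells. Its
segments with $|\Delta h|\le y$ lie within distance $y$ of $\Gamma$. The shielded
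cells provided by Lemma~\ref{graph} lie inside unburnt circuits, at distance at
least $\sigma R/2>y$ from $\Gamma$. Hence, for each good cell visited, a segment
with $|\Delta h|>y$ meets $B_z(3R)$. One segment can serve at most
$C|\Delta h|/y$ cells. Summing over the $\ell$ offsets, we obtain with
probability at least $1/2$
\begin{equation}
\sum_x|h_{x+\ell}-h_x|\;\mathbf 1\{|h_{x+\ell}-h_x|>y\}\ge c\,\ell\,yn\ge c\,\ell L,
\label{jumps}
\end{equation}
where both columns lie in the middle third. Since $y\ge c\Lambda$, the moment
bound in Eq.~(\ref{lower}) follows.

The variance in a window equals $\ell^{-2}\sum_{x<x'}(h_x-h_{x'})^2$. A pair in
the middle third at separation $j\le\ell/2$ belongs to a fraction at least
$\ell/(3L)$ of the windows. Equation~(\ref{jumps}) therefore gives
$w(\ell)^2\ge(c/\ell)\sum_{j\le\min(\ell/2,y)}j\Lambda\ge c\ell\Lambda$. This
completes the proof of Eq.~(\ref{lower}).

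\subsection{Upper bounds on the roughness}

Let $V_q$ be the maximum of $\sum_j|h_{x_{j+1}}-h_{x_j}|^q$ over increasing
sequences of columns. We show, by counting crossings as in Ref.~\cite{ab}, that
\begin{equation}
\langle V_q\rangle\le CL^q\qquad(q\ge q_0,\ L\le\xi_D). \label{var}
\end{equation}
Since $|\Delta h|\le L$, it suffices to treat $q\le2$. The vertical segments from
the points $(x,h_x)$ to the top bus are disjoint and do not cross $\Gamma$. These
points therefore occur along $\Gamma$ in the order of $x$. If $M(s)$ is the
largest number of bond-disjoint arcs of $\Gamma$ with vertical extent at least
$s$, then
\[
V_q\le CL+\sum_s(2s)^qM(s),
\]
where $s$ runs over powers of two with $C\le s\le L$.

Let $G(\eps)$ be the event that no high bond burns, and suppose that
$\eps\le1/10$ and $\lambda=\xi(\eps)\le L/10$. Let $s\le\lambda$. The notch is
horizontal, so each arc counted by $M(s)$ contains a stretch of burnt bonds with
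vertical extent at least $s/3$. This stretch crosses
$B_z(s/10)\setminus B_z(s/20)$, where $z$ is the center of the $(s/20)$-cell in
which it starts. By (P2) and the BK inequality, the number $N_z$ of disjoint dual
crossings of this annulus that avoid high bonds has a geometric tail.

On $G(\eps)$, the crack also provides such a dual path from radius $s/5$ to
radius $\rho_z$, the smaller of $\lambda$ and the distance to the row of notch
bonds. This event $E_z$ is independent of $N_z$. By (P2) in dyadic annuli, its
probability is at most $C\min(1,s/\rho_z)^{2\alpha}$ for some $\alpha\in(0,1)$.
Writing $\|\cdot\|_2$ for the root mean square, we get
\[
\|M(s)\mathbf 1_{G(\eps)}\|_2\le\sum_z\|N_z\mathbf 1_{E_z}\|_2
\le C(L/s)^2(s/\lambda)^\alpha.
\]
For $s>\lambda$ we use $M(s)\le M(\lambda)$, or $M(s)\le CL^2$ if $\lambda$ is
microscopic. With $q_0=2-\alpha/2$, summation gives
$\|V_q\mathbf 1_{G(\eps)}\|_2\le CL^q(L/\lambda)^2$.

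Apply this to $G_k=G(2^kK/u(L))$, with $K$ a large constant, for all $k\ge0$ such
that the argument is at most $1/10$. Then $L/\lambda\le C2^{k/\eta}$.
Lemma~\ref{ceiling}, applied to a bounded number of boxes, shows that $G_k$ fails
with probability at most $C\exp(-c2^{k/2})$. Split the average according to the
first $k$ for which $G_k$ holds. By the Cauchy--Schwarz inequality, the terms sum
to at most $CL^q$. If no $G_k$ holds, use $V_q\le L^{q+1}$. This event has
probability at most $C\exp(-cL^{\eta/2})$, so Eq.~(\ref{var}) follows.

The sum of $|h_{x+\ell}-h_x|^q$ over $x$ is at most $\ell V_q$. Likewise, the
squared ranges of $h$ in all windows of length $\ell$ sum to at most $\ell V_2$.
This gives the upper bounds in Eqs.~(\ref{width}) and (\ref{moments}) for
$\ell\le L_c/2$. For larger $\ell$, the bound $w\le L$ suffices. The matching
lower bounds are Eq.~(\ref{lower}) with $\Lambda=L$.

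\subsection{Independence of disorder and notch}

We now prove Eq.~(\ref{main}). Put
\[
Q=(\xi_D/L)^{\eta/12},\qquad r=L/Q,\qquad\delta=Q/D.
\]
We may assume that $Q$ is large. Note that $D\ge cQ^{12}$. For $e\in T$, let
$F_e$ be the set of bonds other than $e$ that leave the subtree cut off from the
root by $e$. All of them have labels below $X_e$, because $T$ is maximal. If $e$
burns, Lemma~\ref{cut} gives
\begin{equation}
t_e\le\sum_{g\in F_e}t_g. \label{tree}
\end{equation}

Suppose first that $L\le CQ^2$. With probability at least $1-CL^4\delta\ge1-C/Q$,
all labels differ by more than $\delta$. The sum in Eq.~(\ref{tree}) is then at
most $CL^2e^{-Q}t_e<t_e$. So no bond of $T$ burns, and $\Gamma=\Gamma^*$. Letting
$D\to\infty$ at fixed $L$ also shows that Eq.~(\ref{var}) holds for the variation
$V_2^*$ of $h^*$.

For $L>CQ^2$, take $\eps=1/u(L/Q^2)$, so that $\xi(\eps)\asymp L/Q^2$ and
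$D\eps\ge cQ^{12}$. Form a graph $H_k$ from the notched lattice by contracting
the bonds that are high for $\eps_k$ and deleting those that are low for
$\eps_k$. Let $J_k$ be the set of its bonds that lie on self-avoiding bus-to-bus
paths. These are exactly the marginal bonds that decide the connection between
the buses in some completion. Hence $J_0\subset J_k\subset\Pi(\eps_k)$. If an
extra bond is added between the buses, it forms together with $J_k$ a block
(biconnected component). A self-avoiding path between two vertices of a block
lies in that block, and so does a cycle through one of its bonds.

With probability at least $1-C/Q$, the following all hold:
\begin{itemize}
\item[(a)] no high path and no low dual path has diameter $r$ or more;
\item[(b)] no high bond burns;
\item[(c)] $Z<e^Q$ for the whole sample;
\item[(d)] the labels of $J_0$ and the number $p_c-\eps$ differ pairwise by more
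than $\delta$.
\end{itemize}
Items (a), (b) and (c) follow from (P3), Lemma~\ref{ceiling} with $\eps/2$, and
Eq.~(\ref{Z}), respectively. For (d), Lemma~\ref{stab} gives
$P(|J_0|>Q^5)\le C/Q$. Conditioning on which bonds are high, low and marginal
fixes $J_0$ and leaves its labels independent and uniform on an interval of
length $2\eps$. The remaining failure probability is at most
$CQ^{10}\delta/\eps\le C/Q$.

\emph{The two curves cross the same bonds of $J_0$.} Let $v$ be an end of a bond
of $J_0$. It is joined to a bus without low bonds, so its path to the root in $T$
has no low bond. Since $T$ spans every high cluster, this path projects to a
self-avoiding path of $H_0$. Its marginal bonds therefore lie in $J_0$.

Suppose that a bond $e$ of this path burns. By (b), $e\in J_0$. Let $g\in F_e$
have order $k$. The cycle that $g$ closes in $T$ contains $e$ and has no label
below $X_g$. It projects to a cycle or a self-avoiding bus-to-bus path of $H_k$.
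Hence $g\in J_k$, and $g$ is a key bond. By (d), both $X_g$ and $p_c-\eps$ are
below $X_e-\delta$. Equations~(\ref{tree}), (\ref{Z}) and (\ref{phi}) now give
\[
t_e\le Z\phi(X_e-\delta)\le Ze^{-Q}t_e<t_e,
\]
which is impossible. So $v$ stays connected to the bus to which $T$ attaches it.
It follows that a bond of $J_0$ is crossed by $\Gamma$ if and only if it is
crossed by $\Gamma^*$. By (a) and (b), neither curve crosses a high bond.

\emph{The two curves are close.} Let $z$ be a point of either curve, at
horizontal distance at least $60r$ from the notch. Follow that curve to the first
point $z'$ at distance $20r$. Draw a line from bus to bus that separates $z$ from
$z'$ and stays at least $5r$ from both. If their abscissas differ by at least
$10r$, a vertical line does this. Otherwise take two vertical pieces, $30r$ to
the left and right of $z$, joined horizontally at the mean height of $z$ and $z'$.

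By (a) and planar duality, a bus-to-bus path without low bonds runs within $r$ of
this line. Project it to $H_0$, erase its loops, and lift it back through the
high clusters. By (a), the new path lies within $2r$ of the line. It consists of
high bonds and bonds of $J_0$. The arc from $z$ to $z'$ must cross it, and can do
so only at a bond of $J_0$. Both curves cross that bond, so $z$ is within $20r$
of the other curve.

Except in $Cr$ columns at the ends of the profile, $|h_x-h_x^*|$ is therefore at
most $Cr$ plus the ranges of $h$ and $h^*$ on $[x-30r,x+30r]$. Consequently
\[
\sum_x(h_x-h_x^*)^2\le Cr\,(L^2+V_2+V_2^*).
\]
We average using Eq.~(\ref{var}), and use $|h_x-h_x^*|\le L$ on the exceptional
event. The left side of Eq.~(\ref{main}) is then at most $CL^2/Q$, as required.

For Eq.~(\ref{notch}), we may assume that $a_0\ge1$ and that $a_0/L$ is small.
Choose $\eps$ with $\xi(\eps)\asymp\sqrt{a_0L}$. By (P2) and (P3), with
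probability at least $1-C(a_0/L)^\kappa$ a high circuit surrounds the notch and
no high path joins the buses. Build $T$ by adding bonds in decreasing order of
label. Once the high bonds have been treated, the circuit is connected. From then
on, the connections among nodes on or outside it do not depend on the bonds
inside it. The nodes inside are attached to the same bus as the circuit. Hence
$\Gamma^*=\Gamma_0^*$.

\section{Discussion}

We have shown that in the strongly disordered RFM the insensitivity to disorder
and to small notches is a property of each crack profile. The exponents are
exactly $\zeta_{loc}=1/2$ and $\zeta=1$ throughout $L\le\xi_D$, for every notch up
to half the sample width. For percolative damage, this answers the question of
Ref.~\cite{sequel}: the exponents are universal within this regime, but they are
not the values $0.71$ and $0.87$ measured at weaker disorder.

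The height differences are also far from Gaussian. By Eq.~(\ref{moments}) their
kurtosis grows as $L/\ell$. Since $q_0<2$, the ratio
$\Delta h/\langle\Delta h^2\rangle^{1/2}$ tends to zero in probability as
$\ell/L\to0$, so even the center of the distribution does not collapse. The cause
is the large jumps of Eq.~(\ref{jumps}). These persist as $L\to\infty$ at fixed
large $D$, where $w(\ell)^2\ge c\ell\xi_D$ for $2\le\ell\le\xi_D$.

Equation~(\ref{main}) shows that $D\gg L^{1/\nu}$ is enough to reach the
infinite-disorder profile. With $\nu=4/3$, the crossover exponent of the profile
is thus at most $3/4$. This is below the value $0.9\pm0.1$ of Ref.~\cite{moreira}
and compatible with $1/\nu_f$ of Ref.~\cite{szs}, although those fits concern
other observables.

We have not proved that the crack leaves the watershed when $L\gg\xi_D$, and we
have no matching upper bound on the roughness there. In particular, our results
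neither confirm nor contradict the simulations at $D\le1$. That regime involves
stress enhancement at crack tips, which current conservation alone does not
describe. It would be interesting to combine the cut inequality used here with
estimates of how parallel channels share the current.

\end{document}
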